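\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\gr}{\mathrm{gr}}

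\title[Isogeny invariance and the $\mu=0$ conjecture]{The isogeny invariance of Conjecture A\\ and Iwasawa's $\mu=0$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coates and Sujatha predicted that their Conjecture A on fine Selmer groups is invariant under isogeny. We prove that this invariance is equivalent to Iwasawa's $\mu=0$ conjecture for all number fields. The equivalence holds at every odd prime $p$ for abelian varieties over $\Q$. It also holds, with the number field varying, for any single isogeny class of elliptic curves over $\Q$ with a rational $p$-isogeny. Along the way we show unconditionally that every number field lies in the compositum of two conjugate number fields with $\mu=0$. Over anticyclotomic $\Z_p$-extensions we disprove the invariance by an explicit example.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sc:intro}

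Iwasawa's {\em $\mu=0$ conjecture} asserts that the $\mu$-invariant $\mu(F)$ of the ideal class groups in the cyclotomic $\Z_p$-extension $F^\cyc$ of a number field $F$ always vanishes. It is true for abelian fields by Ferrero and Washington \cite{FW}, and for odd $p$ it ascends in Galois $p$-extensions by Iwasawa \cite{Iw}, but it is open in general. Its counterpart for an elliptic curve, or more generally an abelian variety $A$ over $F$, is {\em Conjecture A} of Coates and Sujatha \cite{CS}: the Pontrjagin dual of the fine Selmer group $R(A/F^\cyc)$ should be finitely generated over $\Z_p$.

For the usual Selmer group, the change of the $\mu$-invariant under an isogeny is given by a formula of Schneider \cite{Sc} and Perrin-Riou \cite{PR}. No such formula is known for the fine Selmer group. Coates and Sujatha predicted that Conjecture A is {\em invariant under isogeny}. This looks much weaker than the $\mu=0$ conjecture, because it only compares two $\mu$-invariants and does not claim that either vanishes. The problem was studied by Sujatha and Witte \cite{SW}, who proved the invariance for a large class of elliptic curves with complex multiplication, related it to cup products, and suggested that it might be as difficult as the $\mu=0$ conjecture itself. The aim of this article is to prove that the two conjectures are equivalent.

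\medskip
Let $p$ be an odd prime number, fixed from now on. To a number field $k$ and a finite $\F_p[G_k]$-module $N$ we attach in Section~\ref{ssc:generic} two vector spaces $\bH^1(k,N)$ and $\bH^2(k,N)$ over $\F_p((T))$, namely the generic fibres of the cyclotomic Iwasawa cohomology groups of $N$. Both conjectures above are instances of the vanishing of $\bH^2$. Our first result says that, for a well chosen cohomology class $b$, the cup product with $b$ reaches the whole of $\bH^2$ as soon as there is enough $\bH^1$.

\begin{Thm}[=Theorem~\ref{thm:cup}]\label{Thm:cup}
Let $V\times N_\alpha\to N'_\alpha$ be finitely many equivariant pairings of finite $\F_p[G_k]$-modules, each satisfying the rank condition {\upshape(rk)} of Section~$\ref{sssc:statement}$. Then there exists a class $b$ in $H^1(G_k,V)$ for which all the maps
\[
b\,\cup\ \colon \bH^1(k,N_\alpha)\longrightarrow \bH^2(k,N'_\alpha)
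\]
are surjective.
\end{Thm}

A cocycle $b$ with values in $V$ makes $G_k$ act on $V$ by affine transformations. When the action is transitive it defines an extension of $k$ of degree $\#V$, which is in general far from Galois. Theorem~\ref{Thm:cup} lets us carry the vanishing of $\mu$ up such an extension without knowing anything about the splitting field of $V$. This produces many new fields satisfying Iwasawa's conjecture.

\begin{Thm}[=Theorem~\ref{thm:compositum}]\label{Thm:compositum}
For every number field $L$ there exist conjugate number fields $F$ and $F'$, of $p$-power degree over $\Q(\mu_p)$, such that
\[
\mu(F)=\mu(F')=0\qquad\text{and}\qquad L\subset FF'.
\]
\end{Thm}

By contrast, the fields reached by the theorems of Ferrero--Washington and Iwasawa are all solvable over $\Q$. From the same construction we derive the main result of the article.

\begin{Thm}[=Theorem~\ref{thm:main}]\label{Thm:main}
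For each odd prime $p$ the following statements are equivalent.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item We have $\mu(F)=0$ for every number field $F$.
\item If two abelian varieties over $\Q$ are isogenous and Conjecture A holds over $\Q$ for one of them, then it holds for the other.
\item If $\mu(F)=\mu(F')=0$, then $\mu(FF')=0$.
\item If $\mu(F)=0$, then $\mu(F(\sqrt{-1}))=0$.
\end{enumerate}
Moreover, let $\mathcal{C}$ be any one isogeny class of elliptic curves over $\Q$ containing a rational isogeny of degree $p$. Then these statements are also equivalent to the following one.
\begin{enumerate}[label={\upshape(\arabic*)},start=5]
\item For every number field $F$, if Conjecture A holds over $F$ for one curve of $\mathcal{C}$, then it holds over $F$ for all of them.
\end{enumerate}
\end{Thm}

For instance, the isogeny invariance for the three elliptic curves of conductor $11$ already implies Iwasawa's conjecture at $p=5$ for all number fields. We stress that Theorem~\ref{Thm:main} does not decide whether its equivalent statements are true. Also, a class $\mathcal{C}$ as in (5) exists only for $p=3,5,7,11,13,17,19,37,43,67,163$ \cite{Ma}; at the other odd primes we obtain the equivalence for abelian varieties but not for elliptic curves alone.

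For $\Z_p$-extensions other than the cyclotomic one we can answer the question outright. In the anticyclotomic case Kundu and Ray \cite{KR} transfer the vanishing of the $\mu$-invariant between isogenous curves under additional hypotheses. The next theorem shows that some hypothesis is necessary.

\begin{Thm}[=Theorem~\ref{thm:example}]\label{Thm:example}
Let $E$ be the elliptic curve $y^2+19xy+254y=x^3$, let $E'$ be its quotient by the point $(0,0)$ of order three, and let $K^\ac$ be the anticyclotomic $\Z_3$-extension of $\Q(\sqrt{-19})$. Then $R(E/K^\ac)=0$, whereas the Pontrjagin dual of $R(E'/K^\ac)$ is a torsion module with positive $\mu$-invariant.
\end{Thm}

Several ingredients of the proofs have earlier sources. The reformulation of both conjectures in terms of $H^2$ is taken from Greenberg \cite{Gr} and Sujatha--Witte \cite{SW}. Controlling Tate--\v{S}afarevi\v{c} groups by auxiliary ramified primes chosen with \v{C}ebotarev's theorem is a classical device; see for example Ramakrishna \cite{Ra} and Ozaki \cite{Oz}. The description of the connecting maps of an augmentation filtration by cup products is familiar from work of Sharifi \cite{Sh} and of Lam, Liu, Sharifi, Wake and Wang \cite{LLSWW}. The positive $\mu$-invariant in Theorem~\ref{Thm:example} comes from completely split primes, as in Iwasawa's examples \cite{Iw}.

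\medskip
The article is arranged as follows. Section~\ref{sc:coh} contains the cohomological part. We collect standard facts in Section~\ref{ssc:generic} and prove Theorem~\ref{Thm:cup} in Section~\ref{ssc:cup}. The point is that a prime which ramifies in $b$ and splits far up the cyclotomic tower contributes to the cup product a pole of high order, which dominates all the terms we cannot compute. In Section~\ref{sc:arith} we study affine extensions (Section~\ref{ssc:affine}), enlarge the base field inductively until the rank condition holds (Section~\ref{ssc:base}), and deduce Theorems~\ref{Thm:compositum} and \ref{Thm:main} (Sections~\ref{ssc:imag}--\ref{ssc:application}). Appendix~\ref{app:example}, which is independent of the rest, proves Theorem~\ref{Thm:example}.

\subsubsection*{{\bf Notation}}
Number fields are subfields of a fixed algebraic closure of $\Q$, and $G_k$ is the absolute Galois group of $k$. For a finite set $S$ of finite places of $k$, always assumed to contain those above $p$, we write $G_{k,S}$ for the Galois group of the maximal extension of $k$ unramified outside $S$ and the archimedean places. Since $p$ is odd, it has $p$-cohomological dimension at most two. All cochains are continuous. We fix a complex conjugation $c\in G_\Q$ and denote its eigenspaces by superscripts $\pm$. A $G_\Q$-module is {\em even} (resp.\ {\em odd}) if $c$ acts on it as $1$ (resp.\ $-1$).

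For an abelian variety $A$ over $k$ with good reduction outside $S$, the {\em fine Selmer group} is
\[
R(A/k)=\mathrm{Ker}\Bigl(H^1(G_{k,S},A[p^\infty])\to\bigoplus_{\lambda\in S}H^1(k_\lambda,A[p^\infty])\Bigr).
\]
Over a $\Z_p$-extension of $k$ it is defined as the direct limit over the finite layers. The dual abelian variety is denoted by $A^t$.

\section{The cohomological side}\label{sc:coh}

We first introduce the groups $\bH^i$ and their duality pairing, and then prove Theorem~\ref{Thm:cup}.

\subsection{Generic fibres of Iwasawa cohomology}\label{ssc:generic}

\subsubsection{Settings}
Put $\Gamma=\Gal(\Q^\cyc/\Q)$ and let $\cK_0\cong\F_p((T))$ be the field of fractions of $\F_p[[\Gamma]]$. Let $\psi\colon G_\Q\to\cK_0^\times$ be the character sending $g$ to the inverse of its image in $\Gamma$. A {\em coefficient field} is a finite extension $\cK$ of $\cK_0$; we write $\cO$ for its ring of integers.

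An {\em Artin module} over $k$ is a finite dimensional vector space $N$ over a coefficient field, on which $G_k$ acts linearly through a finite quotient. A finite $\F_p[G_k]$-module is regarded as an Artin module by extension of scalars. We write $N^*$ for the linear dual and put $N^\dagger=N^*\otimes_{\F_p}\mu_p$. If $N$ is unramified outside $S$, we set
\begin{align*}
\bH^i(k,N)&=H^i(G_{k,S},N(\psi)),\qquad h^i(k,N)=\dim_\cK\bH^i(k,N),\\
\bS(k,N)&=\mathrm{Ker}\Bigl(H^1(G_{k,S},N^\dagger(\psi^{-1}))\to\bigoplus_{\lambda\in S}H^1(k_\lambda,N^\dagger(\psi^{-1}))\Bigr).
\end{align*}
These spaces are finite dimensional and commute with extension of the coefficient field.

The character $\psi$ has infinite order on the decomposition group of every finite place $\lambda$. Hence $H^0(k_\lambda,N(\psi^{\pm1}))=0$ for every Artin module $N$. By local duality the local $H^2$ vanishes as well, and for $\lambda\nmid p$ so does the local $H^1$, by the local Euler characteristic formula. The unramified cohomology at $\lambda\notin S$ vanishes for the same reason. The localisation sequence therefore shows that $\bH^i(k,N)$ and $\bS(k,N)$ do not change when $S$ is enlarged.

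We have $\bH^i=0$ for $i\neq1,2$. In particular {\em the functor $\bH^2(k,-)$ is right exact}. For a finite extension $k'/k$, Shapiro's lemma gives $\bH^i(k',N)\cong\bH^i(k,\Ind_{k'}^kN)$. A module over $k$ is a quotient of the module induced from its restriction, so that
\begin{equation}\label{eq:monotone}
h^2(k,N)\leq h^2(k',N).
\end{equation}
Finally, Tate's global Euler characteristic formula, applied to the reduction of a stable $\cO$-lattice, gives
\begin{equation}\label{eq:euler}
h^1(k,N)-h^2(k,N)=e(k,N):=\sum_{\lambda\text{ real}}\dim N^{c_\lambda=-1}+\sum_{\lambda\text{ complex}}\dim N,
\end{equation}
where $c_\lambda$ is a complex conjugation at $\lambda$. We refer to \cite[Chapters VII and VIII]{NSW} for the duality and Euler characteristic theorems, and to \cite[Chapter 5]{Ne} for their versions with coefficients in $\cO$.

\subsubsection{The duality pairing}
Since the local $H^0$ vanish, $\bS(k,N)$ is the first compactly supported cohomology group of $N^\dagger(\psi^{-1})$. Poitou--Tate duality \cite[Section 5.4]{Ne} thus provides a {\em perfect} pairing
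\[
\langle\ ,\ \rangle\colon\bH^2(k,N)\times\bS(k,N)\longrightarrow\cK.
\]
Up to a sign convention it is given by Tate's formula \cite{Ta}, which we recall. Let $z$ and $y$ be cocycles representing the two classes. For $\lambda\in S$ write the restriction $y_\lambda$ as $d\eta_\lambda$ with $\eta_\lambda\in N^\dagger(\psi^{-1})$. Choose a $2$-cochain $\epsilon$ of $G_{k,S}$ with values in $\cK\otimes\mu_p$ such that $d\epsilon=z\cup y$. Then
\begin{equation}\label{eq:pairing}
\langle z,y\rangle=\sum_{\lambda\in S}\inv_\lambda(z_\lambda\cup\eta_\lambda-\epsilon_\lambda).
\end{equation}
The invariant map $\inv_\lambda$ sends cocycles with values in $\cO\otimes\mu_p$ into $\cO$. If $z\cup y$ takes values in $\cO\otimes\mu_p$, then $\epsilon$ can be chosen to do so too, because $H^3(G_{k,S},\cO\otimes\mu_p)=0$. Enlarging $S$ does not change \eqref{eq:pairing}, since the new terms are invariants of unramified $2$-cocycles.

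When $N$ comes from an $\F_p[G_k]$-module, the involution of $\cK_0$ induced by inversion on $\Gamma$ interchanges $\psi$ and $\psi^{-1}$. For such $N$ the duality gives
\begin{equation}\label{eq:reflection}
h^2(k,N)\leq h^1(k,N^\dagger).
\end{equation}

\subsubsection{Relation with the two conjectures}
For a finite $\F_p[G_k]$-module $N$, the integer $h^2(k,N)$ is the rank over $\F_p[[\Gal(k^\cyc/k)]]$ of the second Iwasawa cohomology group of $N$. Its vanishing is the statement called $A(k,N)$ in \cite[Theorem 4.1]{SW}.

\begin{pro}\label{prop:dictionary}
Let $k$ be a number field.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item We have $\mu(k)=0$ if and only if $h^2(k,\mu_p)=0$.
\item Conjecture A holds for an abelian variety $A$ over $k$ if and only if $h^2(k,A^t[p])=0$.
\item We have $h^2(\Q,\chi)=0$ for every character $\chi\colon G_\Q\to\F_p^\times$.
\end{enumerate}
\end{pro}

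\begin{proof}
Assertion (1) is \cite[Proposition 4.10]{SW}, and (2) is \cite[Proposition 4.8]{SW} applied to the Tate module of $A^t$. For (3), take an abelian field over which $\chi$ and $\mu_p$ are both trivial, and combine the theorem of Ferrero and Washington with (1) and \eqref{eq:monotone}.
\end{proof}

\subsection{Cup products with auxiliary classes}\label{ssc:cup}

\subsubsection{Statement of the result}\label{sssc:statement}
Let $V$ be a finite $\F_p[G_k]$-module. By a {\em pairing} we mean a $G_k$-equivariant map $V\times N\to N'$, $(v,n)\mapsto vn$, where $N$ and $N'$ are Artin modules over the same field $\cK$, which is additive in $v$ and $\cK$-linear in $n$. For $w\in N'^*$ let $v\cdot w\in N^*$ be the form $n\mapsto w(vn)$. For a submodule $W$ of $N'^*$ let $V\cdot W$ be the span of the forms $v\cdot w$ with $v\in V$ and $w\in W$. It is a submodule of $N^*$, so $(V\cdot W)^*$ is a quotient of $N$. We consider the following condition on a pairing.
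\begin{description}
\item[(rk)] After any finite extension of the coefficient field, and for every nonzero submodule $W$ of $N'^*$, the map $\bH^1(k,N)\to\bH^1(k,(V\cdot W)^*)$ has rank at least $h^2(k,N')$.
\end{description}
A cocycle $b\colon G_k\to V$ is unramified almost everywhere. Since our groups do not depend on $S$, it defines a map $b\,\cup\ \colon\bH^1(k,N)\to\bH^2(k,N')$.

\begin{thm}[Theorem~\ref{Thm:cup}]\label{thm:cup}
Let $V\times N_\alpha\to N'_\alpha$ be finitely many pairings over $\cK$ satisfying {\upshape(rk)}. Let $K$ be a finite Galois extension of $k$ containing $\mu_p$ such that $G_K$ acts trivially on $V$ and on all $N_\alpha$ and $N'_\alpha$. Then there exists a cocycle $b\colon G_k\to V$ such that $b(G_K)=V$ and such that $b\,\cup\ \colon\bH^1(k,N_\alpha)\to\bH^2(k,N'_\alpha)$ is surjective for every $\alpha$.
\end{thm}

The proof occupies the rest of this subsection.

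\subsubsection{Preliminary step$:$ choice of bases}
Take $S$ containing the places ramified in $K/k$. The classes in $H^1(G_{k,S},\Hom(V,\mu_p))$ which are trivial at all places of $S$ form a finite group, and this group shrinks when $S$ grows. We enlarge $S$ until it consists of classes which are trivial at every finite place. Then Poitou--Tate duality shows that
\begin{equation}\label{eq:surj}
H^1(G_{k,S\cup\{\ell\}},V)\longrightarrow H^1(k_\ell,V)/H^1_{\mathrm{ur}}(k_\ell,V)
\end{equation}
is surjective for every finite place $\ell\notin S$, because its cokernel is dual to the image of that finite group in $H^1(k_\ell,\Hom(V,\mu_p))$. We fix this $S$, and we fix a generator of $\mu_p$ in order to identify $\mu_p$ with $\F_p$ as a $G_K$-module.

For each $\alpha$, which we omit from the notation, choose stable $\cO$-lattices $T\subset N$ and $T'\subset N'$ with $VT\subset T'$. Let $T'^\dagger\subset N'^\dagger$ be the dual lattice of $T'$. Choose cocycles $x_1,\dots,x_r$ and $y_1,\dots,y_s$ of $G_{k,S}$ representing bases of $\bH^1(k,N)$ and $\bS(k,N')$; thus $s=h^2(k,N')$. After scaling we may suppose that the $x_i$ take values in $T$, that the $y_j$ take values in $T'^\dagger$, and that the elements $\eta_{j,\lambda}$ with $d\eta_{j,\lambda}=(y_j)_\lambda$ lie in $T'^\dagger$ for all $\lambda\in S$.

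For a cocycle $b\colon G_k\to V$, and for $g,g'\in G_K$ and $v\in V$, define $r\times s$ matrices by
\[
B(b)=\bigl(\langle b\cup x_i,y_j\rangle\bigr)_{i,j},\qquad
M(g,g';v)=\bigl(y_j(g')(v\,x_i(g))\bigr)_{i,j}.
\]
Letting $\alpha$ vary, we regard both as elements of $\cM=\prod_\alpha \mathrm{Mat}_{r_\alpha\times s_\alpha}(\cK)$. Let $\cM_\cO$ be the lattice of integral elements. Let $\cM^\circ$ be the Zariski open subset where the component of index $\alpha$ has rank $s_\alpha$ for every $\alpha$. The map $B$ is additive, and by duality all the maps $b\,\cup$ are surjective if and only if $B(b)\in\cM^\circ$.

\subsubsection{First step$:$ the contribution of one auxiliary place}

\begin{lem}\label{lem:pole}
Let $v\in V$, let $g\in G_K$ satisfy $\psi(g)\neq1$, and let $\Sigma$ be a finite set of places disjoint from $S$. Then there exists a cocycle $b\colon G_k\to V$, unramified at $\Sigma$, such that
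\[
B(b)\equiv(\psi(g)^{-1}-1)^{-1}M(g,g;v)\pmod{\cM_\cO}.
\]
\end{lem}

\begin{proof}
Modulo $\cM_\cO$, the right hand side is a locally constant function of the image of $g$ in $G_{k,S}$. By \v{C}ebotarev's density theorem we may therefore assume that $g$ is a Frobenius element at a place $\ell\notin S\cup\Sigma$. This place splits completely in $K$.

The space $H^1(k_\ell,\F_p)$ has dimension two, the cup product on it is perfect, and the unramified line is isotropic. Hence there is an element $\tau$ of the inertia group, generating its maximal elementary abelian $p$-quotient, such that
\begin{equation}\label{eq:tame}
\inv_\ell(\beta\cup u)=\beta(\tau)u(g)
\end{equation}
for all characters $\beta,u\colon G_{k_\ell}\to\F_p$ with $u$ unramified. By the surjectivity of \eqref{eq:surj} there is a cocycle $b$ of $G_{k,S\cup\{\ell\}}$ with $b(\tau)=v$.

We compute $\langle b\cup x_i,y_j\rangle$ by \eqref{eq:pairing} for the set $S\cup\{\ell\}$, with an integral cochain $\epsilon$. The terms at $S$ lie in $\cO$. At $\ell$ we have $(y_j)_\ell=d\eta$ with
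\[
\eta=(\psi(g)^{-1}-1)^{-1}y_j(g).
\]
Since $y_j$ is integral, the image $\bar\eta$ of $\eta$ modulo $T'^\dagger$ is invariant under $G_{k_\ell}$. Thus $\langle b\cup x_i,y_j\rangle$ is congruent modulo $\cO$ to $\inv_\ell(b\cup x_i\cup\bar\eta)\in\cK/\cO$. Now $x_i\cup\bar\eta$ is an unramified homomorphism from $G_{k_\ell}$ to $\Hom(V,\cK/\cO)$, whose value at $g$ is $v'\mapsto\bar\eta(v'x_i(g))$. By \eqref{eq:tame} and bilinearity the invariant equals $\bar\eta(v\,x_i(g))$, as required.
\end{proof}

\subsubsection{Second step$:$ the leading terms}
Put $H=G_{K^\cyc}$. Fix $g_0\in G_K$ with $\gamma:=\psi(g_0)\neq1$, and put $t_n=\gamma^{-n!}-1$. The $t_n$ are nonzero and tend to zero. Let $\cA\subset\cM$ be the additive group generated by the elements $M(h,h;v)$ with $h\in H$ and $v\in V$. Let $\cL\subset\cM$ be the $\cK$-span of the elements $M(h,h';v)$ with $h,h'\in H$ and $v\in V$.

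\begin{lem}\label{lem:limit}
For every $m\in\cA$ and every finite set $\Sigma$ of places disjoint from $S$, there exist cocycles $b_n$, unramified at $\Sigma$, such that $t_nB(b_n)$ converges to $m$.
\end{lem}

\begin{proof}
By additivity we may suppose that $m=M(h,h;v)$. Apply Lemma~\ref{lem:pole} to $g_n=hg_0^{n!}$. We obtain $b_n$ with $t_nB(b_n)\equiv M(g_n,g_n;v)$ modulo $t_n\cM_\cO$, and $g_n$ converges to $h$.
\end{proof}

\begin{lem}\label{lem:dense}
The group $\cA$ is Zariski dense in $\cL\otimes_\cK\overline{\cK}$.
\end{lem}

\begin{proof}
The restrictions of $x_i$ and $y_j$ to $H$ are homomorphisms. They satisfy
\begin{equation}\label{eq:conj}
x_i(ghg^{-1})=\psi(g)\,g\,x_i(h),\qquad y_j(ghg^{-1})=\psi(g)^{-1}g\,y_j(h)
\end{equation}
for $g\in G_k$ and $h\in H$. In particular $M(h,h';v)$ is additive in $h$ and in $h'$. Expanding $M(hh',hh';v)$, and then replacing $h$ by $g_0hg_0^{-1}$, we find that $\cA$ contains
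\[
M(h,h';v)+M(h',h;v)\quad\text{and}\quad\gamma M(h,h';v)+\gamma^{-1}M(h',h;v).
\]
Since $\gamma\neq\gamma^{-1}$, the group $\cA$ spans $\cL$ over $\cK$. Taking $h'=h$ in the second expression, we see that $\cA$ is a module over the infinite subring $\F_p[\gamma+\gamma^{-1}]$ of $\cK$. These two properties imply the density.
\end{proof}

\subsubsection{Final step$:$ a dimension count}

\begin{lem}\label{lem:count}
The space $\overline{\cL}=\cL\otimes_\cK\overline{\cK}$ meets $\cM^\circ$.
\end{lem}

\begin{proof}
Since $\overline{\cL}$ is irreducible, it suffices to treat each $\alpha$ separately. We may assume $s\geq1$. We view the component of index $\alpha$ of an element $m\in\cL$ as a bilinear form on $\bH^1(k,N)\times\bS(k,N')$.

For any Artin module $N''$ on which $G_K$ acts trivially, the restriction
\begin{equation}\label{eq:res}
H^1(G_{k,S},N''(\psi^{\pm1}))\longrightarrow\Hom(H,N'')
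\end{equation}
is injective. Indeed its kernel is $H^1(\Gal(K^\cyc/k),N''(\psi^{\pm1}))$. This group vanishes, because the image of $g_0$ is central in $\Gal(K^\cyc/k)$ and acts by the scalar $\gamma^{\pm1}\neq1$.

Let $y$ be a nonzero element of $\bS(k,N')\otimes\overline{\cK}$. We extend scalars to a coefficient field over which $y$ is defined. By \eqref{eq:conj} and \eqref{eq:res}, the span $W$ of $y(H)$ is a nonzero submodule of $N'^\dagger$, or equivalently of $N'^*$. A class $x\in\bH^1(k,N)$ satisfies $m(x,y)=0$ for all $m\in\cL$ exactly when $x(H)$ is annihilated by $V\cdot W$. By \eqref{eq:res} again, this means that $x$ maps to zero in $\bH^1(k,(V\cdot W)^*)$. Hence (rk) says that the linear map $m\mapsto m(\,\cdot\,,y)$ on $\overline{\cL}$ has rank at least $s$.

Consequently the variety
\[
\{(m,[y])\in\overline{\cL}\times\mathbb{P}^{s-1}\mid m(\,\cdot\,,y)=0\}
\]
has dimension at most $(s-1)+(\dim\overline{\cL}-s)<\dim\overline{\cL}$. Its projection to $\overline{\cL}$, which is the locus where the rank is less than $s$, is therefore a proper closed subset.
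\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:cup}$]
Choose a set $\Sigma$ of $\dim V$ places outside $S$ which split completely in $K$. By the surjectivity of \eqref{eq:surj} there is a cocycle $b'$ whose values on inertia groups at $\Sigma$ span $V$. By Lemmata~\ref{lem:dense} and \ref{lem:count} there is an element $m$ of $\cA\cap\cM^\circ$. Take $b_n$ as in Lemma~\ref{lem:limit}. Then $t_nB(b'+b_n)$ converges to $m$. The set $\cM^\circ$ is open and stable under nonzero scalars, so $B(b'+b_n)\in\cM^\circ$ for large $n$. Since $b_n$ is unramified at $\Sigma$, the homomorphism $(b'+b_n)|_{G_K}$ maps onto $V$.
\end{proof}

\section{The arithmetic side}\label{sc:arith}

We now use Theorem~\ref{thm:cup} to construct number fields. It is applied first to build a suitable base field, one cyclic step at a time, and then once more to build an affine extension of that field.

\subsection{Affine extensions}\label{ssc:affine}

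Let $V$ be a finite $\F_p[G_k]$-module, let $K/k$ be a finite Galois extension such that $G_K$ acts trivially on $V$, and let $b\colon G_k\to V$ be a cocycle with $b(G_K)=V$. The formula
\[
g*v=gv+b(g)
\]
defines an action of $G_k$ on the set $V$, and $G_K$ acts transitively. Let $k(b)$ be the fixed field of the stabiliser of $0$. It has degree $\#V$ over $k$ and is linearly disjoint from $K$ over $k$.

The module $P=\Ind_{k(b)}^k\F_p$ is the group algebra $\F_p[V]$ with the action $g*[v]=[b(g)][gv]$. The powers of the augmentation ideal $I$ are submodules. On $\gr^j=I^j/I^{j+1}$ the action is induced by the linear action on $V$, and so does not depend on $b$. We have $\gr^0=\F_p$, and $v\mapsto[v]-1$ identifies $V$ with $\gr^1$. Multiplication gives equivariant maps $V\times\gr^j\to\gr^{j+1}$ whose images span $\gr^{j+1}$. For an Artin module $N$ we thus obtain pairings
\begin{equation}\label{eq:grpairing}
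V\times(\gr^j\otimes N)\longrightarrow\gr^{j+1}\otimes N\qquad(j\geq0),
\end{equation}
of which only finitely many are nonzero.

\begin{lem}\label{lem:affine}
If $b\,\cup\ \colon\bH^1(k,\gr^j\otimes N)\to\bH^2(k,\gr^{j+1}\otimes N)$ is surjective for every $j\geq0$, then $h^2(k(b),N)=h^2(k,N)$.
\end{lem}

\begin{proof}
The central element $-1$ of $GL(V)$ acts on $\gr^j$ by $(-1)^j$. As $p$ is odd, there is a $GL(V)$-equivariant section $\sigma$ of $I^j/I^{j+2}\to\gr^j$. For $a\in\gr^j$ we have
\[
g*\sigma(a)=\sigma(ga)+b(g)(ga).
\]
Hence the connecting map of the extension $(I^j/I^{j+2})\otimes N$ is the cup product with $b$.

We show by descending induction that $\bH^2(k,I^j\otimes N)\to\bH^2(k,\gr^j\otimes N)$ is bijective. This is clear when $I^j=0$. Suppose it holds for $j+1$, and consider the exact sequence
\[
\bH^1(k,\gr^j\otimes N)\to\bH^2(k,I^{j+1}\otimes N)\to\bH^2(k,I^j\otimes N)\to\bH^2(k,\gr^j\otimes N)\to0.
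\]
By the induction hypothesis the first map is identified with $b\,\cup$, so it is surjective. This proves the assertion for $j$. The case $j=0$ and Shapiro's lemma give the result.
\end{proof}

\subsection{Inductive enlargement of the base field}\label{ssc:base}

In this subsection $K/k_0$ is a finite Galois extension with $\mu_p\subset K$, and $\Delta$ is its Galois group. A {\em $\Delta$-module} means an Artin module over $k_0$ on which $G_K$ acts trivially. To secure the condition (rk), we make $\bH^1$ grow while $\bH^2$ stays bounded.

\begin{pro}\label{prop:base}
There is a constant $C$ with the following property. For every $n\geq0$ there exists an extension $k/k_0$ of degree $p^n$ such that
\begin{enumerate}[label={\upshape(\roman*)}]
\item $k/k_0$ is a tower of cyclic extensions of degree $p$ and is linearly disjoint from $K/k_0${\upshape;}
\item $h^2(k,N)=h^2(k_0,N)$ for every absolutely simple $\Delta$-module $N${\upshape;}
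\item $h^2(k,N)\leq C\dim N$ and $e(k,N)=p^ne(k_0,N)$ for every $\Delta$-module $N$.
\end{enumerate}
\end{pro}

\begin{proof}
Take a coefficient field which splits $\Delta$, and let $N_\alpha$ run over the simple $\Delta$-modules. Suppose that $k$ satisfies (i) and (ii). Let $V=\F_p$ with the trivial action. Every nonzero pairing \eqref{eq:grpairing} for $N_\alpha$ is then the scalar multiplication $\F_p\times N_\alpha\to N_\alpha$. It satisfies (rk): the only nonzero submodule is $W=N_\alpha^*$, and $h^1(k,N_\alpha)\geq h^2(k,N_\alpha)$ by \eqref{eq:euler}.

Apply Theorem~\ref{thm:cup} to these pairings and the extension $Kk/k$. The resulting field $k(b)$ is cyclic of degree $p$ over $k$ and linearly disjoint from $Kk$. It satisfies (ii) by Lemma~\ref{lem:affine}. Thus (i) and (ii) follow by induction on $n$.

Put $C=\max_\alpha h^2(k_0,N_\alpha)$. The inequality in (iii) follows from (ii), since $h^2$ is subadditive in short exact sequences. The equality holds because all archimedean places split completely in $k/k_0$.
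\end{proof}

\begin{thm}\label{thm:construction}
Let $V$ and $N$ be finite $\F_p[\Delta]$-modules. Assume that every composition factor of $N$ is a character $\chi$ with $h^2(k_0,\chi)=0$, and assume the following condition.
\begin{description}
\item[(pos)] Over every coefficient field, for every $j\geq0$ and every nonzero submodule $W$ of $(\gr^{j+1}\otimes N)^*$, we have $e(k_0,(V\cdot W)^*)>0$.
\end{description}
Then there exist a field $k$ as in Proposition~$\ref{prop:base}$ and a cocycle $b\colon G_k\to V$ with $b(G_{Kk})=V$ such that $h^2(k(b),N)=0$.
\end{thm}

\begin{proof}
Put $d=\#V\cdot\dim N$, which bounds the dimension of each $\gr^j\otimes N$. Choose $k$ as in Proposition~\ref{prop:base} with $p^n\geq2Cd$. By (ii) we have $h^2(k,N)=0$.

We check (rk) over $k$ for the pairings \eqref{eq:grpairing}. By (i), their $G_k$-submodules are $\Delta$-submodules. Let $W$ be as in (pos), and let $N_1$ be the kernel of $\gr^j\otimes N\to(V\cdot W)^*$. The cokernel of the induced map on $\bH^1$ embeds into $\bH^2(k,N_1)$. By \eqref{eq:euler}, (iii) and (pos), the rank of that map is thus at least
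\[
e(k,(V\cdot W)^*)-h^2(k,N_1)\geq p^n-Cd\geq Cd\geq h^2(k,\gr^{j+1}\otimes N).
\]
The result now follows from Theorem~\ref{thm:cup} and Lemma~\ref{lem:affine}.
\end{proof}

\subsection{Totally imaginary base fields}\label{ssc:imag}

When $k_0$ is totally imaginary the condition (pos) is automatic. Indeed the image of \eqref{eq:grpairing} spans its target, so $V\cdot W\neq0$ whenever $W\neq0$.

\begin{thm}[Theorem~\ref{Thm:compositum}]\label{thm:compositum}
For every number field $L$ there exist conjugate number fields $F$ and $F'$, of $p$-power degree over $\Q(\mu_p)$, with $\mu(F)=\mu(F')=0$ and $L\subset FF'$.
\end{thm}

\begin{proof}
Let $k_0=\Q(\mu_p)$ and let $K$ be a finite Galois extension of $k_0$ containing $L$. Take $N=\mu_p$, and let $V=\F_p[\Delta]$ be the regular representation. We have $h^2(k_0,\mu_p)=0$ by \cite{FW}. Theorem~\ref{thm:construction} gives $k$ and $b$ such that $F=k(b)$ satisfies $h^2(F,\mu_p)=0$, that is, $\mu(F)=0$.

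Let $F'$ be the fixed field of the stabiliser of the unit element $1\in\F_p[\Delta]$ for the affine action. It is conjugate to $F$ because the action is transitive, so $\mu(F')=0$. If $g\in G_k$ fixes both $0$ and $1$, then $b(g)=0$ and $g$ has trivial image in $\Delta$. Hence $FF'$ contains $K$.
\end{proof}

\subsection{Totally real base fields}\label{ssc:real}

To treat elliptic curves we need a field over which one prescribed module has trivial $\bH^2$ while another does not. We obtain it from the base field $k_0=\Q$, using the fact that even characters have no $\bH^1$. The condition (pos) now needs an argument.

\subsubsection{Verification of the positivity condition}

\begin{lem}\label{lem:parity}
Let $V$ be a simple $\F_p[G_\Q]$-module with $V^+\neq0$. Let $N$ be a finite $\F_p[G_\Q]$-module such that $N^+$ is a submodule and $N^-$ generates $N$ as a module. Then {\upshape(pos)} holds for $k_0=\Q$.
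\end{lem}

\begin{proof}
We extend scalars to a coefficient field and put $D=(\gr^{j+1})^*$. Let $W$ be a nonzero submodule of $D\otimes N^*$. Suppose that $e(\Q,(V\cdot W)^*)=0$, which means that $V\cdot W$ is even. Then
\[
V^-\cdot W^+=0\qquad\text{and}\qquad V^+\cdot W^-=0.
\]
The subspace of $D$ killed by $V^-$ is dual to $\gr^{j+1}/V^-\gr^j$. This quotient is spanned by products of $j+1$ elements of $V^+$, so $c$ acts on it trivially. In the same way $c$ acts by $(-1)^{j+1}$ on the subspace of $D$ killed by $V^+$. Therefore
\[
W^+\subset D\otimes(N^*)^+,\qquad
W^-\subset
\begin{cases}
D\otimes(N^*)^+&\text{if $j$ is even},\\
D\otimes(N^*)^-&\text{if $j$ is odd}.
\end{cases}
\]

Suppose that $j$ is odd. Then $W^-=W\cap(D\otimes(N^*)^-)$. This is a submodule, because $(N^*)^-$ is the annihilator of the submodule $N^+$. The vectors $v\in V$ with $v\cdot W^-=0$ form an $\F_p[G_\Q]$-submodule of $V$ containing $V^+$, hence all of $V$. It follows that $W^-=0$.

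For either parity we thus have $W\subset D\otimes(N^*)^+$. The smallest subspace $U$ of $N^*$ with $W\subset D\otimes U$ is then a nonzero even submodule. Its annihilator in $N$ is a proper submodule containing $N^-$, contrary to the assumption.
\end{proof}

\subsubsection{Separation of two modules}

\begin{pro}\label{prop:separate}
Assume that $\mu(L)>0$ for some number field $L$. Let $N$ be as in Lemma~$\ref{lem:parity}$, with all composition factors of dimension one, and let $\varphi\colon G_\Q\to\F_p^\times$ be an even character. Then there exists a number field $F$ with
\[
h^2(F,N)=0\qquad\text{and}\qquad h^2(F,\varphi)>0.
\]
\end{pro}

\begin{proof}
We have $h^2(\Q,\Ind_L^\Q\mu_p)>0$, so $h^2(\Q,M)>0$ for some simple $\F_p[G_\Q]$-module $M$. We may suppose that $M^+\neq0$. Indeed, if $M$ is odd then $M^\dagger$ is simple and even, and \eqref{eq:euler} and \eqref{eq:reflection} give
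\[
h^2(\Q,M^\dagger)=h^1(\Q,M^\dagger)\geq h^2(\Q,M)>0.
\]

Put $V=M\otimes\varphi^{-1}$, which is simple with $V^+\neq0$. Let $K/\Q$ be a finite Galois extension over which $M$, $N$, $\varphi$ and $\mu_p$ are trivial. By Proposition~\ref{prop:dictionary}~(3) and Lemma~\ref{lem:parity}, Theorem~\ref{thm:construction} applies. It gives a totally real field $k$ and an affine extension $F=k(b)$ with $h^2(F,N)=0$.

By Proposition~\ref{prop:base}~(ii) we have $h^2(k,\varphi)=h^2(\Q,\varphi)=0$. Since $k$ is totally real and $\varphi$ is even, \eqref{eq:euler} gives $\bH^1(k,\varphi)=0$. The exact sequence
\[
0\longrightarrow M\longrightarrow(P/I^2)\otimes\varphi\longrightarrow\varphi\longrightarrow0
\]
therefore embeds $\bH^2(k,M)$ into $\bH^2(k,(P/I^2)\otimes\varphi)$. The former group is nonzero by \eqref{eq:monotone}. The latter is a quotient of $\bH^2(k,P\otimes\varphi)=\bH^2(F,\varphi)$.
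\end{proof}

\subsection{Application to the isogeny invariance}\label{ssc:application}

We need a standard fact on isogeny classes.

\begin{lem}\label{lem:curve}
Let $\mathcal{C}$ be an isogeny class of elliptic curves over $\Q$ containing a rational isogeny of degree $p$. Then some $E\in\mathcal{C}$ has an even stable line in $E[p]$ and no odd stable line.
\end{lem}

\begin{proof}
For every member of $\mathcal{C}$, the $p$-torsion is reducible with one even and one odd composition factor. Suppose that every member has an odd stable line. Starting from any $E_0$, let $E_{i+1}$ be the quotient of $E_i$ by such a line $C_i$. The kernel $E_i[p]/C_i$ of the dual isogeny is even, so it differs from $C_{i+1}$. Thus $E_m\to E_n$ is cyclic of degree $p^{n-m}$ for all $m<n$. Since $\mathcal{C}$ is finite, some $E_m$ has an endomorphism over $\Q$ with nontrivial cyclic kernel. This contradicts $\mathrm{End}_\Q(E_m)=\Z$.
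\end{proof}

\begin{thm}[Theorem~\ref{Thm:main}]\label{thm:main}
The statements {\upshape(1)--(4)} of Theorem~$\ref{Thm:main}$ are equivalent. They are also equivalent to {\upshape(5)} for any isogeny class $\mathcal{C}$ over $\Q$ containing a rational isogeny of degree $p$.
\end{thm}

\begin{proof}
Assume (1). Any finite $\F_p[G_k]$-module $N$ becomes a sum of copies of $\mu_p$ over a finite extension of $k$, so $h^2(k,N)=0$ by \eqref{eq:monotone}. By Proposition~\ref{prop:dictionary} all the other statements hold. From now on we suppose that $\mu(L)>0$ for some number field $L$, and we show that each of them fails.

\smallskip
{\em Failure of} (3). For the fields of Theorem~\ref{thm:compositum} we have $\mu(FF')>0$ by \eqref{eq:monotone}.

\smallskip
{\em Failure of} (4). Apply Proposition~\ref{prop:separate} to $N=\mu_p$ and to the twist $\varphi$ of $\mu_p$ by the quadratic character of $\Q(\sqrt{-1})$. Then $\mu(F)=0$, while
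\[
h^2(F(\sqrt{-1}),\mu_p)=h^2(F(\sqrt{-1}),\varphi)\geq h^2(F,\varphi)>0.
\]

\smallskip
{\em Failure of} (5). Take $E$ as in Lemma~\ref{lem:curve}, and let $\varphi$ be the character of the stable line $E[p]^+$. The line $E[p]^-$ is not stable, so it generates $E[p]$. Proposition~\ref{prop:separate} gives a field $F$ with $h^2(F,E[p])=0$ and $h^2(F,\varphi)>0$. Put $E'=E/E[p]^+$. The dual isogeny maps $E'[p]$ onto $E[p]^+$, so $h^2(F,E'[p])>0$ by right exactness. Thus Conjecture A holds over $F$ for $E$ and fails for $E'$.

\smallskip
{\em Failure of} (2). Let $K$, $V$, $k$ and $F=k(b)$ be as in the proof of Theorem~\ref{thm:compositum}. Let $J$ be the Jacobian of the curve $y^2=x^p+1$. Over $\Q(\mu_p)$ the ring $\Z[\zeta_p]$ acts on $J$, and the Tate module is free of rank one over $\Z_p[\zeta_p]$. Hence $J[p]$ has a filtration whose graded pieces are all isomorphic to $J[1-\zeta_p]$. This group has order $p$ and is generated by the rational divisor class $(0,1)-\infty$. So $J[p]$ is a successive extension of trivial $G_k$-modules. As $\mu_p\subset F$ and $\mu(F)=0$, we obtain $h^2(F,J[p])=0$.

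The Weil restriction $A=\Res_{F/\Q}J$ is principally polarised and has $A[p]=\Ind_F^\Q J[p]$. Therefore Conjecture A holds for $A$ over $\Q$.

Let $B$ be the kernel of the trace map $\Res_{F/k}J\to J$ over $k$. It is an abelian variety, geometrically isomorphic to $J^{[F:k]-1}$, and $B[p]=J[p]\otimes I$. The variety $A'=\Res_{k/\Q}(J\times B)$ is isogenous to $A$. The module $B[p]$ maps onto $I/I^2=V=\Ind_{Kk}^k\F_p$. Hence
\[
h^2(\Q,A'[p])\geq h^2(k,B[p])\geq h^2(Kk,\mu_p)\geq h^2(L,\mu_p)>0.
\]
So Conjecture A fails over $\Q$ for $(A')^t$, which is isogenous to $A$.
\end{proof}

\begin{rem}
The vanishing of $\bH^2$ passes to quotients, and Conjecture A for a whole isogeny class forces it on every composition factor of the $p$-torsion. In our construction the module $V$, about which nothing is known, occurs inside $P$ as $I/I^2$. Its $\bH^2$ is not shown to vanish; it is cancelled by $\bH^1$ of the layer above. This is why Theorem~\ref{thm:compositum} gives no information on $\mu(L)$ itself.
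\end{rem}

\appendix
\section{A counterexample over an anticyclotomic extension}\label{app:example}

In this appendix $p=3$ and $K=\Q(\sqrt{-19})$. The field $K$ has class number one, and $2$, $3$ and $127$ are inert in it. Hence $3$ is totally ramified in the anticyclotomic $\Z_3$-extension $K^\ac/K$, while $2$ and $127$ split completely. We take $S=\{2,3,127\}$.

Consider the curve
\[
E\colon y^2+19xy+254y=x^3,
\]
of discriminant $254^3(19^3-27\cdot254)=2^3\cdot127^3$. It has the rational points $P=(0,0)$, of order three, and $Q=(-40,256)$. Let $\phi\colon E\to E'=E/\langle P\rangle$ be the quotient map. The kernel of the dual isogeny $\hat\phi$ is isomorphic to $\mu_3$.

\begin{thm}[Theorem~\ref{Thm:example}]\label{thm:example}
We have $R(E/K^\ac)=0$, whereas $R(E'/K^\ac)$ is infinite and killed by $3$. In particular the Pontrjagin dual of the latter is a torsion $\Z_3[[\Gal(K^\ac/K)]]$-module with positive $\mu$-invariant.
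\end{thm}

\begin{proof}
{\em Local data.} At $\ell=2$ and $\ell=127$ the reduction $y(y+19x)=x^3$ is split multiplicative, and $P$ reduces to the node. In terms of Tate's uniformisation this means that $E=\mathbb{G}_m/u^{3\Z}$ and $E'=\mathbb{G}_m/u^{\Z}$ for some $u\in\Q_\ell^\times$, with $\phi$ induced by the identity of $\mathbb{G}_m$. In particular $\phi$ is surjective on $K_\ell$-points, and $\mathrm{Ker}\,\hat\phi$ is the image of $\mu_3\subset\mathbb{G}_m$.

At $3$ the reduction is good, with $6$ points over $\F_3$ and hence $12$ points over $\F_9$. The point $P$ has nonzero reduction. So the $3$-torsion of the formal group $\widehat{E}$ is isomorphic to $E[3]/\langle P\rangle\cong\mu_3$. The completion of any layer $K_n$ of $K^\ac$ at the place above $3$ has residue field $\F_9$ and odd ramification index, so it does not contain $\mu_3$. It follows that the $3$-primary torsion of $E$ over this completion, and hence also over $K^\ac$, is $\langle P\rangle$.

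The pro-$3$ part of $E(K_3)$ is $\langle P\rangle\times\widehat{E}(3\cO_{K_3})$, and the logarithm identifies the second factor with $3\cO_{K_3}$. One computes $x(2Q)=-80/9$. Thus $2Q$ lies in the second factor and is not divisible by $3$ there. Therefore $P$ and $Q$ are independent in $E(K_3)/3E(K_3)$, and $Q\otimes\frac13$ is nonzero in $E(K_3)\otimes\Q_3/\Z_3$.

\smallskip
{\em Vanishing over $K$.} We use the exact sequence
\[
\Sel^{\phi}(E/K)\longrightarrow\Sel^{3}(E/K)\longrightarrow\Sel^{\hat\phi}(E'/K)
\]
of isogeny descent (see \cite[Chapter X]{Si}). The first group consists of characters $G_K\to\Z/3\Z$. They are trivial at $2$ and $127$ by the local surjectivity of $\phi$. They are unramified at all other places, including $3$, because $P$ has nonzero reduction there and so $\phi$ extends to an \'etale isogeny. Hence $\Sel^\phi(E/K)=0$.

The last group lies in $K^\times/K^{\times3}$. Up to inversion, its local conditions are given by the values of the function $y$, whose divisor is $3(P)-3(O)$. The equation $y(y+19x+254)=x^3$ shows that the valuation of $y$ is divisible by $3$ at every place not dividing $254$. So $\Sel^{\hat\phi}(E'/K)$ is contained in the group generated by $2$ and $127$.

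Thus $\Sel^3(E/K)$ has order at most $9$, and it is generated by $P$ and $Q$. The $3$-torsion of the $3^\infty$-Selmer group of $E/K$ is the image of $\Sel^3(E/K)$, so it is generated by $Q\otimes\frac13$. This class is nontrivial at $3$. Since $R(E/K)$ is a subgroup of the $3^\infty$-Selmer group, we conclude that $R(E/K)=0$.

\smallskip
{\em Vanishing over $K^\ac$.} Put $\Gamma'=\Gal(K^\ac/K)$ and let $\xi\in R(E/K^\ac)^{\Gamma'}$. As $\Gamma'$ has cohomological dimension one, $\xi$ is the restriction of a class $\xi_0\in H^1(G_{K,S},E[3^\infty])$. This class is trivial at $2$ and $127$, because these places split completely. At $3$ it is inflated from $H^1(\Gamma',\langle P\rangle)$, by the description of the local torsion. The same group is the kernel of the global restriction map. We may therefore alter $\xi_0$, without changing $\xi$, so that it is trivial at $3$ as well. Then $\xi_0\in R(E/K)=0$. Hence the discrete $3$-primary module $R(E/K^\ac)$ has no nonzero $\Gamma'$-invariants, and it vanishes.

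\smallskip
{\em The isogenous curve.} Multiplication by $3=\phi\circ\hat\phi$ on $R(E'/K^\ac)$ factors through $R(E/K^\ac)$, so it is zero. It remains to show that $R(E'/K^\ac)$ is infinite.

Let $U_n$ be the group of elements of $K_n^\times$ which are units away from $2$ and $127$. Its rank is $(3^n-1)+2\cdot3^n$. The local units of $K_n$ at $3$, taken modulo cubes, have dimension $2\cdot3^n$ over $\F_3$. Hence the classes in $U_n/U_n^3\subset H^1(G_{K_n,S},\mu_3)$ which are trivial at $3$ form a space $Z_n$ of dimension at least $3^n-1$.

Let $w$ be a place of $K_n$ above $2$ or $127$. The inclusion $\mu_3\to E'$ factors locally through $\mathbb{G}_m$. By Hilbert's Theorem 90, the image of $H^1(K_{n,w},\mu_3)$ in $H^1(K_{n,w},E'[3^\infty])$ therefore lies in $E'(K_{n,w})\otimes\Q_3/\Z_3$, which is zero. So $Z_n$ maps into $R(E'/K^\ac)$.

The restriction of $Z_n$ to $K^\ac$ is injective, since $\mu_3\not\subset K^\ac$. Over $K^\ac$, the kernel of the map on $H^1$ induced by $\mu_3\to E'[3^\infty]$ is a quotient of $E(K^\ac)[3^\infty]=\langle P\rangle$. Thus $R(E'/K^\ac)$ has dimension at least $3^n-2$ for every $n$.
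\end{proof}

\begin{thebibliography}{LLSWW23}

\bibitem[CS05]{CS} J.~Coates and R.~Sujatha, {\em Fine Selmer groups of elliptic curves over $p$-adic Lie extensions}, Math.\ Ann., \textbf{331}, 809--839 (2005).

\bibitem[FW79]{FW} B.~Ferrero and L.~C.~Washington, {\em The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann.\ of Math.\ (2), \textbf{109}, 377--395 (1979).

\bibitem[Gr11]{Gr} R.~Greenberg, {\em Iwasawa theory, projective modules, and modular representations}, Mem.\ Amer.\ Math.\ Soc., \textbf{211}, no.~992 (2011).

\bibitem[Iw73]{Iw} K.~Iwasawa, {\em On the $\mu$-invariants of $\Z_\ell$-extensions}, in: {\em Number theory, algebraic geometry and commutative algebra, in honor of Yasuo Akizuki}, Kinokuniya, Tokyo, 1--11 (1973).

\bibitem[KR21]{KR} D.~Kundu and A.~Ray, {\em Anticyclotomic $\mu$-invariants of residually reducible Galois representations}, arXiv:2103.02092 (2021).

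\bibitem[LLSWW23]{LLSWW} Y.~H.~J.~Lam, Y.~Liu, R.~Sharifi, P.~Wake and J.~Wang, {\em Generalized Bockstein maps and Massey products}, Forum Math.\ Sigma, \textbf{11} (2023).

\bibitem[Ma78]{Ma} B.~Mazur, {\em Rational isogenies of prime degree}, Invent.\ Math., \textbf{44}, 129--162 (1978).

\bibitem[Ne06]{Ne} J.~Nekov\'a\v{r}, {\em Selmer complexes}, Ast\'erisque, \textbf{310} (2006).

\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, {\em Cohomology of number fields}, second edition, Grundlehren Math.\ Wiss., \textbf{323}, Springer (2008).

\bibitem[Oz11]{Oz} M.~Ozaki, {\em Construction of maximal unramified $p$-extensions with prescribed Galois groups}, Invent.\ Math., \textbf{183}, 649--680 (2011).

\bibitem[PR89]{PR} B.~Perrin-Riou, {\em Variation de la fonction $L$ $p$-adique par isog\'enie}, in: {\em Algebraic number theory}, Adv.\ Stud.\ Pure Math., \textbf{17}, 347--358 (1989).

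\bibitem[Ra02]{Ra} R.~Ramakrishna, {\em Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur}, Ann.\ of Math.\ (2), \textbf{156}, 115--154 (2002).

\bibitem[Sc87]{Sc} P.~Schneider, {\em The $\mu$-invariant of isogenies}, J.\ Indian Math.\ Soc., \textbf{52}, 159--170 (1987).

\bibitem[Sh07]{Sh} R.~Sharifi, {\em Massey products and ideal class groups}, J.\ Reine Angew.\ Math., \textbf{603}, 1--33 (2007).

\bibitem[Si09]{Si} J.~H.~Silverman, {\em The arithmetic of elliptic curves}, second edition, Graduate Texts in Mathematics, \textbf{106}, Springer (2009).

\bibitem[SW18]{SW} R.~Sujatha and M.~Witte, {\em Fine Selmer groups and isogeny invariance}, in: {\em Geometry, algebra, number theory, and their information technology applications}, Springer Proc.\ Math.\ Stat., \textbf{251} (2018). Numbering as in arXiv:1704.04893.

\bibitem[Ta63]{Ta} J.~Tate, {\em Duality theorems in Galois cohomology over number fields}, Proc.\ Internat.\ Congr.\ Mathematicians (Stockholm, 1962), 288--295 (1963).

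\end{thebibliography}
\end{document}
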